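\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\exc}{\mathrm{exc}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hom}{Hom}

\title{An irreducibility theorem for valuations on complex vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The composition factors of the representation of $\GL(n,\C)$ on continuous translation invariant valuations on $\C^n$ are determined. For all but finitely many central characters, the valuations of degree $k$ decompose into $\binom{\kappa+1}{2}$ inequivalent irreducible representations, where $\kappa=\min(k,2n-k)$. Each remaining central character carries one exceptional summand, whose Jordan--H\"older multiplicities are computed. As applications, we obtain a canonical decomposition of the space of unitarily invariant valuations into lines, and we classify the continuous translation invariant $\SL(n,\C)$-equivariant valuations with values in an arbitrary finite dimensional representation.
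\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite dimensional real vector space. A complex valued function $\mu$ on the convex bodies in $V$ is a valuation if
\[
\mu(A\cup B)+\mu(A\cap B)=\mu(A)+\mu(B)
\]
whenever $A\cup B$ is convex. The translation invariant valuations that are continuous in the Hausdorff metric form a Banach space $\Val(V)$, on which linear automorphisms act by $(g\mu)(A)=\mu(g^{-1}A)$. By a theorem of McMullen \cite{McM}, $\Val(V)$ is the direct sum of the spaces $\Val_k(V)$ of $k$-homogeneous valuations, $0\le k\le\dim V$. The two extreme summands are spanned by the Euler characteristic and the volume. The closed invariant subspaces are described by the following fundamental result.

\begin{theorem}[Alesker \cite{A1}]\label{thm:Alesker}
The even and the odd part of $\Val_k(V)$ have no nonzero proper closed subspaces that are invariant under the real general linear group.
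\end{theorem}

From now on $V$ is a complex vector space of complex dimension $n\ge2$, and $G\cong\GL(n,\C)$ is its group of complex linear automorphisms. Much is known about valuations that are compatible with a complex structure. Alesker \cite{A2} classified the $\U(n)$-invariant valuations, and Bernig and Fu \cite{BF} determined their kinematic formulas. Bernig \cite{B} treated $\mathrm{SU}(n)$. Unitarily equivariant vector and tensor valuations were studied by Wannerer \cite{W} and by B\"or\"oczky, Domokos, and Solanes \cite{BDS}. For the noncompact group $\SL(n,\C)$, Abardia and Bernig \cite{AB} classified contravariant Minkowski valuations, and Abardia-Evequoz, B\"or\"oczky, Domokos, and Kert\'esz \cite{ABDK} classified equivariant valuations with values in symmetric tensors.

All of these results concern particular vectors in, or particular maps into, the representation of $G$ on $\Val(V)$. To our knowledge, the structure of this representation itself has not been determined. In this article we find its irreducible constituents, and thereby the counterpart of Theorem~\ref{thm:Alesker} for complex vector spaces.

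\subsection{Main results}
The center $\C^\times$ of $G$ refines the degree and the parity of a valuation to a bidegree. For $p,q\in\frac12\Z$ with $p+q\in\Z$ we write $\lambda^p\bar\lambda^q:=|\lambda|^{p+q}(\lambda/|\lambda|)^{p-q}$ and set
\[
\Val^{p,q}:=\{\mu\in\Val(V):\mu(\lambda A)=\lambda^p\bar\lambda^q\mu(A)\text{ for all }\lambda\in\C^\times\text{ and all }A\}.
\]
By McMullen's decomposition and Fej\'er's theorem, every closed $G$-invariant subspace of $\Val(V)$ is the closed span of its intersections with these spaces. It therefore suffices to consider one bidegree at a time. Throughout the article we fix
\[
1\le k\le 2n-1,\qquad p+q=k,\qquad \kappa:=\min(k,2n-k),
\]
and we put
\[
J:=\{r\in\Z:\max(0,k-n)\le r\le\min(k,n)\}.
\]
This set has $\kappa+1$ elements. Let $\Lambda^{p,q}$ denote the space of alternating forms of type $(p,q)$ on $V$, understood to be zero if $p\notin\Z$. Then $\Lambda^{p,q}\ne0$ if and only if $p\in J$, and in this case we call the bidegree \emph{exceptional}.

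\begin{maintheorem}\label{main:A}
There are closed $G$-invariant subspaces $\Val^{p,q}_{r,s}\subset\Val^{p,q}$, indexed by the pairs $r<s$ in $J\setminus\{p\}$, and a closed $G$-invariant subspace $\Val^{p,q}_\exc$, which is zero unless $p\in J$, with the following properties.
\begin{enumerate}
\item The spaces $\Val^{p,q}_{r,s}$ are irreducible and pairwise inequivalent.
\item The sum of these spaces and $\Val^{p,q}_\exc$ is direct and dense in $\Val^{p,q}$.
\item Every closed $G$-invariant subspace of $\Val^{p,q}$ is the closure of the sum of some of the spaces $\Val^{p,q}_{r,s}$ and a closed invariant subspace of $\Val^{p,q}_\exc$.
\end{enumerate}
In particular, if $p\notin J$, then $\Val^{p,q}$ has length $\binom{\kappa+1}{2}$ and exactly $2^{\binom{\kappa+1}{2}}$ closed invariant subspaces.
\end{maintheorem}

Each $\Val^{p,q}_{r,s}$ is infinitesimally equivalent to the space of sections of an explicit irreducible homogeneous vector bundle on $\C\PP^{n-1}$, see \eqref{eq:Irs}. The exceptional summand is built from smaller representations. For $p\in J$, Proposition~\ref{prop:series} provides pairwise inequivalent, infinite dimensional, irreducible representations $M_{\alpha,\beta}$, $1\le\alpha,\beta\le n-1$, with the same infinitesimal character as $\Lambda^{p,q}$.

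\begin{maintheorem}\label{main:B}
Let $p\in J$. The composition factors of $\Val^{p,q}_\exc$ are
\begin{enumerate}
\item the $M_{\alpha,\beta}$ with $\alpha+\beta=2n-k$, each with multiplicity two;
\item the $M_{\alpha,\beta}$ with $\alpha+\beta=2n-k\pm1$, each with multiplicity one;
\item the finite dimensional representation $\Lambda^{p,q}$, with multiplicity one, if $k$ is even.
\end{enumerate}
Thus, with $\varepsilon=1$ for even $k$ and $\varepsilon=0$ for odd $k$, the length of $\Val^{p,q}$ is
\[
\binom{\kappa}{2}+\begin{cases}1,&\kappa=1,\\ 4\kappa-4+\varepsilon,&2\le\kappa<n,\\ 4n-6+\varepsilon,&\kappa=n.\end{cases}
\]
\end{maintheorem}

It follows that $\Val^{p,q}$ is irreducible if and only if $k=1$ or $k=2n-1$. For example, in degree $2$ on $\C^2$ the length is $4$ for the bidegrees $(2,0)$, $(1,1)$, $(0,2)$, and it is $3$ for all others. Theorem~\ref{main:B} gives the composition factors of the exceptional summand, but we do not determine the extensions between them. For even $k$ this summand is not semisimple, by Corollary~\ref{main:D} below.

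We give two applications. Fix a Hermitian inner product on $V$. The complexified Lie algebra of $G$ is the sum of a holomorphic and an antiholomorphic copy of $\mathfrak{gl}_n(\C)$. Let $\mathcal C=\sum_{i,j}E_{ij}E_{ji}$ be the Casimir element of the first copy.

\begin{maincorollary}\label{main:C}
The operator $\mathcal C$ acts on $\Val_k(V)^{\U(n)}$ with simple spectrum. Its eigenvalues are $c-2t^2$, where $c$ depends only on $n$ and $k$, and $t$ runs through the nonnegative elements of $\{\frac\kappa2,\frac\kappa2-1,\frac\kappa2-2,\dots\}$. For $t>0$, the closed span of the $G$-orbit of the corresponding eigenvector is irreducible.
\end{maincorollary}

This refines Alesker's formula $\dim\Val_k(V)^{\U(n)}=\lfloor\kappa/2\rfloor+1$ from \cite{A2} to a canonical decomposition into lines. The second application extends the translation invariant case of \cite{ABDK} from symmetric tensors to all finite dimensional representations.

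\begin{maincorollary}\label{main:D}
Every finite dimensional $\SL(n,\C)$-invariant subspace of $\Val(V)$ is contained in the span of the Euler characteristic and the volume. Hence every continuous, translation invariant, $\SL(n,\C)$-equivariant valuation with values in a finite dimensional representation has the form $A\mapsto v_0+\operatorname{vol}(A)v_1$, where $v_0$ and $v_1$ are invariant vectors.
\end{maincorollary}

\subsection{Plan of the article}
Smooth valuations have a finite resolution by differential forms on the cosphere bundle. Alesker, Bernig, and Schuster \cite{ABS} used the alternating sum of this resolution to decompose $\Val(V)$ under the orthogonal group. We form the same sum in the Grothendieck group of representations of $G$. The tangent bundle of the sphere contains a $G$-invariant trivial line bundle, tangent to the Hopf fibers. Because of this, the sum collapses to a single Schur functor of rectangular shape on $\C\PP^{n-1}$, up to a finite dimensional correction. The resulting induced representations are then analyzed with translation functors.

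Section~\ref{sec:prelim} states the results from representation theory and valuation theory that we use. Section~\ref{sec:bundles} treats the induced representations, and Section~\ref{sec:class} computes the alternating sum. The main results are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Harish-Chandra modules and translation functors}
Put $K=\U(n)$ and $\mathfrak g=\mathfrak{gl}_n(\C)\oplus\mathfrak{gl}_n(\C)$. By a \emph{module} we mean an admissible $(\mathfrak g,K)$-module of finite length, and $[M]$ denotes its class in the Grothendieck group. A module is the direct sum of its generalized eigenspaces for the center of the enveloping algebra, and so is each submodule.

Suppose that the $K$-finite vectors of a Banach representation of $G$ form a module. By a theorem of Harish-Chandra, taking closures and taking $K$-finite vectors are mutually inverse bijections between submodules and closed invariant subspaces, see \cite[Section~4.5.5]{Wa}. Length, composition factors, and equivalence of such representations always refer to the underlying modules.

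Let $E=\Hom_\C(V,\C)$, and let $\Sch_\nu$ be the Schur functor of a nonincreasing sequence $\nu$ of integers. We record an infinitesimal character as a pair of multisets of $n$ numbers, one for each summand of $\mathfrak g$. The normalization is such that $\Sch_\nu E\otimes\overline{\Sch_{\nu'}E}$ corresponds to
\[
\big(\{i-\nu_i\}_{i=1}^n,\ \{i-\nu'_i\}_{i=1}^n\big).
\]
For instance, $\Lambda^{p,q}=\Lambda^pE\otimes\overline{\Lambda^qE}$ corresponds to
\begin{equation}\label{eq:Lambda}
\big(\{0,\dots,n\}\setminus\{p\},\ \{0,\dots,n\}\setminus\{q\}\big).
\end{equation}
A \emph{parameter} is an ordering $\lambda\in\C^n\times\C^n$ of such a pair. It is \emph{regular} if neither half has repeated entries.

Let $\lambda$ be regular, and let $\lambda'\in\lambda+\Z^{2n}$ lie in the closure of the chamber of $\lambda$ with respect to the integral roots. The translation functor $\psi_\lambda^{\lambda'}$ is exact. We use the following standard facts.

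\begin{theorem}[{\cite[Chapter~7]{V}, \cite[Chapter~VII]{KV}, \cite{BG}, \cite{J}}]\label{thm:transl}\leavevmode
\begin{enumerate}
\item To each irreducible module $M$ with infinitesimal character $\lambda$ one can attach a set $\tau(M)$ of simple integral roots with the following property. If some root in $\tau(M)$ vanishes on $\lambda'$, then $\psi_\lambda^{\lambda'}M=0$. Otherwise $\psi_\lambda^{\lambda'}M$ is irreducible, and it determines $M$.
\item Let $\Theta$ be a coherent family on $\lambda+\Z^{2n}$. This means that $\Theta(\eta)$ is a virtual module with infinitesimal character $\eta$, and that $\Theta(\eta)\otimes F=\sum_\gamma\Theta(\eta+\gamma)$ for every finite dimensional representation $F$ with weights in $\Z^{2n}$, where the sum runs over these weights with multiplicities. Then $\psi_\lambda^{\lambda'}\Theta(\lambda)=\Theta(\lambda')$.
\item Let $\lambda\in\Z^{2n}$ and let $M$ be irreducible. If $M$ is finite dimensional, then $\tau(M)$ consists of all simple roots. Otherwise $\tau(M)$ omits at least one simple root of each summand of $\mathfrak g$.
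\end{enumerate}
\end{theorem}

Part (3) is special to complex groups. The irreducible modules in question are indexed by permutations, with the identity corresponding to the finite dimensional one. The roots outside $\tau(M)$ are the left and right descents of the permutation.

\subsection{Smooth valuations and differential forms}
We identify the real dual of $V$ with $E$ by taking real parts, and we let $S=(E\setminus\{0\})/\R_{>0}$. Denote by $\Omega^{k,l}$ the space of smooth, complex valued, translation invariant forms of bidegree $(k,l)$ on $V\times S$. Let $\Omega_0^{k,l}$ be its quotient by the forms in the ideal generated by a translation invariant contact form $\vartheta$ and by $d\vartheta$. Let $\Val_k^\infty$ be the dense subspace of $\Val_k(V)$ consisting of the smooth vectors for the real general linear group. Put
\[
m:=2n-1-k.
\]

\begin{theorem}[{\cite{A3}, \cite{B}, \cite[Section~3]{ABS}}]\label{thm:resolution}
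The exterior derivative and integration over the conormal cycle give an exact sequence
\[
0\to\bigoplus_{r\in J}\Lambda^{r,k-r}\to\Omega_0^{k,0}\to\Omega_0^{k,1}\to\dots\to\Omega_0^{k,m}\to\Val_k^\infty\to0 .
\]
\end{theorem}

In \cite{ABS} this sequence is written on the unit sphere bundle of a Euclidean structure. The contact ideal, the exterior derivative, and the oriented conormal cycle are preserved by all orientation preserving linear maps. The sequence is therefore $G$-equivariant.

\section{Homogeneous vector bundles on complex projective space}\label{sec:bundles}

Let $\ell$ be the tautological line bundle on $\PP(E)$ and let $Q=E/\ell$. Consider two sets of integers $A=\{a_1<\dots<a_{n-1}\}$ and $B=\{b_1<\dots<b_{n-1}\}$, and numbers $x,y\in\frac12\Z$ with $x-y\in\Z$. Put $\nu_i=i-a_i$ and $\nu_i'=i-b_i$. We write $I(A,x;B,y)$ for the module of $K$-finite sections of
\begin{equation}\label{eq:bundle}
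\Sch_\nu Q\otimes\overline{\Sch_{\nu'}Q}\otimes\ell^{\,n-x}\,\bar\ell^{\,n-y}.
\end{equation}
Its infinitesimal character is the pair of multisets $(A\cup\{x\},B\cup\{y\})$. The aim of this section is to find its composition factors.

We begin with line bundles. The following result is classical, see for example \cite{HL}.

\begin{lemma}\label{lem:line}
Let $u-v\in\Z$. The $K$-finite functions on $\C^n\setminus\{0\}$ with $f(\lambda z)=\lambda^u\bar\lambda^vf(z)$ form an irreducible module, unless $u$ and $v$ are integers that are both $\ge0$ or both $\le-n$.
\end{lemma}
\begin{proof}
The $K$-types are the spaces of spherical harmonics of bidegree $(a,b)$ with $a,b\ge0$ and $a-b=u-v$, each occurring once. The type $(a,b)$ contains $f_a=z_1^a\bar z_2^b|z|^{2(u-a)}$, and
\[
z_1\partial_{z_2}f_a=(u-a)f_{a+1}.
\]
The factor vanishes only if $(u,v)=(a,b)$, which is excluded. So a nonzero submodule contains all but finitely many $K$-types. The same holds for the dual module, which has bidegree $(-n-u,-n-v)$. The annihilator of a nonzero submodule has only finitely many $K$-types, and must therefore be zero.
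\end{proof}

If $A$ and $B$ both consist of consecutive integers, then \eqref{eq:bundle} is a line bundle. Up to a character of $G$, its sections are the functions in Lemma~\ref{lem:line} with $u=x-a_1+1-n$ and $v=y-b_1+1-n$. In particular, $x\in A$ is equivalent to $u\in\{1-n,\dots,-1\}$.

For an integer $x\notin A$, we call $\#\{a\in A:a>x\}\in\{0,\dots,n-1\}$ the \emph{position} of $x$. The position of $y$ with respect to $B$ is defined in the same way. Given a regular integral infinitesimal character and $0\le i,j\le n-1$, there is exactly one quadruple $(A,x;B,y)$ with this infinitesimal character in which $x$ has position $i$ and $y$ has position $j$. We denote the corresponding module by $I^{i,j}$. For the infinitesimal character of the trivial representation, $I^{i,j}$ is the module of $K$-finite $(i,j)$-forms on $\PP(E)$.

\begin{proposition}\label{prop:series}
Fix a regular integral infinitesimal character, and let $F$ be the irreducible finite dimensional module that has it. There are pairwise inequivalent, infinite dimensional, irreducible modules $M_{\alpha,\beta}$, $1\le\alpha,\beta\le n-1$, such that
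\begin{equation}\label{eq:series}
[I^{i,j}]=\delta_{ij}[F]+\sum_{\substack{\alpha\in\{i,i+1\},\ \beta\in\{j,j+1\}\\ 1\le\alpha,\beta\le n-1}}[M_{\alpha,\beta}].
\end{equation}
The module $M_{\alpha,\beta}$ has exactly two simple roots outside its $\tau$-invariant, one in each summand of $\mathfrak g$.
\end{proposition}
\begin{proof}
Extend $[I(A,x;B,y)]$ to arbitrary integer tuples $(a_1,\dots,a_{n-1})$ and $(b_1,\dots,b_{n-1})$ by requiring it to be alternating in each tuple. In particular, it vanishes if one of the tuples has a repeated entry. Tensoring a space of sections with a finite dimensional representation amounts to tensoring the bundle with it. By the Weyl character formula for the Levi subgro $\GL(n-1,\C)\times\C^\times$, we have thus defined a coherent family. Theorem~\ref{thm:transl}(2) shows that translation functors act on it by moving the parameters.

Write the first half of the infinitesimal character as $c_1<\dots<c_n$, so that $x=c_{n-i}$ for $I^{i,j}$. Let the $\alpha$th wall, $1\le\alpha\le n-1$, be given by $c_{n-\alpha}=c_{n-\alpha+1}$. Number the walls of the second half in the same way. Let $\psi_{\alpha,\beta}$ be the translation to a parameter that lies exactly on the walls $\alpha$ and $\beta$ of the two halves, and whose distinct entries in each half are consecutive integers. We make three observations.
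\begin{enumerate}
\item[(a)] If $\alpha\notin\{i,i+1\}$ or $\beta\notin\{j,j+1\}$, then $\psi_{\alpha,\beta}I^{i,j}=0$. Indeed, two entries of $A$ or of $B$ become equal.
\item[(b)] Otherwise $\psi_{\alpha,\beta}I^{i,j}$ has the class of the sections of a line bundle with $x\in A$ and $y\in B$. This module is irreducible by Lemma~\ref{lem:line}, and it depends only on $(\alpha,\beta)$.
\item[(c)] Translation to the intersection of two walls of the same half annihilates $I^{i,j}$, since at most $n-2$ distinct entries remain in that half.
\end{enumerate}
In case (b), Theorem~\ref{thm:transl}(1) shows that exactly one composition factor of $I^{i,j}$, counted with multiplicity, survives $\psi_{\alpha,\beta}$. This factor is determined by its image, so it does not depend on $(i,j)$. Call it $M_{\alpha,\beta}$. By (c), the roots defining the walls $\alpha$ and $\beta$ are the only simple roots outside $\tau(M_{\alpha,\beta})$. Hence these modules are pairwise inequivalent and infinite dimensional.

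By Theorem~\ref{thm:transl}(3), every infinite dimensional composition factor of $I^{i,j}$ survives some $\psi_{\alpha,\beta}$. By (a) and (b), it is one of the modules in \eqref{eq:series}.

It remains to find the multiplicity of $F$. After a translation between regular parameters, we may assume that $F$ is trivial and that $I^{i,j}$ consists of $(i,j)$-forms. The multiplicity is at most the dimension of the space of $K$-invariant $(i,j)$-forms on $\PP(E)$, which is $\delta_{ij}$. For $i=j$, the closed $(i,i)$-forms map onto the trivial module $H^{2i}(\PP(E),\C)$. So the multiplicity equals $\delta_{ij}$.
\end{proof}

\begin{proposition}\label{prop:irred}
The module $I(A,x;B,y)$ is irreducible in each of the following cases.
\begin{enumerate}
\item $x,y\notin\Z$.
\item $x\in A$ and $y\in B$.
\item $x\in A$, and $y\notin B$ has position $0$ or $n-1$; or the same holds with $(A,x)$ and $(B,y)$ interchanged.
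\item $x\notin A$ and $y\notin B$ are integers, one of position $0$ and the other of position $n-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1) the parameter is regular, and its integral roots involve only the entries of $A$ or of $B$. We can therefore translate to a regular parameter for which both sets consist of consecutive integers. This preserves the length by Theorem~\ref{thm:transl}(1), and Lemma~\ref{lem:line} applies.

In cases (2) and (3), the class of the module is the translate of some $[I^{i,j}]$ to the walls on which the parameter lies. This translation annihilates $F$. In case (2) it preserves exactly one of the factors $M_{\alpha,\beta}$ in \eqref{eq:series}. In case (3), say with $x\in A$, it preserves those with a prescribed index $\alpha$. Since $j\in\{0,n-1\}$, only one index $\beta$ occurs in \eqref{eq:series}. So again a single factor survives.

In case (4) we have $i\ne j$ because $n\ge2$, and \eqref{eq:series} has a single term.
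\end{proof}

\section{The class of $\Val^{p,q}$ in the Grothendieck group}\label{sec:class}

For $r<s$ in $J$ define
\begin{equation}\label{eq:Irs}
\begin{gathered}
I_{r,s}:=I(A,x;B,y),\qquad x=r+s-p,\qquad y=k-x,\\
A=\{0,\dots,n\}\setminus\{r,s\},\qquad B=\{0,\dots,n\}\setminus\{k-r,k-s\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:class}
The $K$-finite vectors in $\Val^{p,q}$ are smooth valuations and form a module $\mathcal V^{p,q}$ with
\begin{equation}\label{eq:class}
[\mathcal V^{p,q}]=\sum_{\substack{r,s\in J\\ r<s}}[I_{r,s}]+(-1)^k[\Lambda^{p,q}].
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: Passing from the sphere to projective space.}
Fix $\xi\in E\setminus\{0\}$. Let $H\subset G$ be the stabilizer of the ray through $\xi$, and let $P\subset G$ be the stabilizer of $\C\xi$. Then $S=G/H$ and $\PP(E)=G/P$. Moreover $P=\U(1)\times H$, where $\U(1)$ is central. Let $\Xi$ be the character of $H$ on $\R\xi$. It is the restriction to $H$ of both $\ell$ and $\bar\ell$.

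Let $\mathcal E$ be a finite dimensional representation of $H$ on which a positive scalar $t\in G$ acts by $t^{-k}$. It extends uniquely to a representation of $P$ on which $\lambda\in\C^\times$ acts by $\lambda^{-p}\bar\lambda^{-q}$. Consider the $K$-finite sections of $G\times_H\mathcal E$ on which $\C^\times$ acts by this same character. They are precisely the $K$-finite sections of the extension over $\PP(E)$. This defines an exact functor $\Gamma^{p,q}$ with values in modules.

Take $K$-finite vectors with this central character in Theorem~\ref{thm:resolution}. The sequence stays exact, so the $K$-finite vectors of $\Val_k^\infty\cap\Val^{p,q}$ form a module $\mathcal V^{p,q}$. Each isotypic component of $\mathcal V^{p,q}$ is finite dimensional and dense in the corresponding component of $\Val^{p,q}$. Hence $\mathcal V^{p,q}$ consists of all $K$-finite vectors of $\Val^{p,q}$. If $\mathcal E_l$ denotes the fiber of the bundle whose sections are $\Omega_0^{k,l}$, we obtain
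\begin{equation}\label{eq:alt}
[\mathcal V^{p,q}]=\sum_{l=0}^m(-1)^{m-l}[\Gamma^{p,q}\mathcal E_l]-(-1)^m[\Lambda^{p,q}].
\end{equation}
Note that $-(-1)^m=(-1)^k$.

\emph{Step 2: The alternating sum of the fibers.}
We compute in the Grothendieck ring of finite dimensional representations of $H$. Let $X$ be the complexification of the tangent space $\Hom_\R(\R\xi,E/\R\xi)$ of $S$. Modulo $\vartheta$, the fiber of $\Omega^{k,l}$ is $\Xi^k\otimes\Lambda^kX\otimes\Lambda^lX^*$.

Up to a factor, $d\vartheta$ corresponds to the identity in $X\otimes X^*$. This is a symplectic bivector on a space of dimension $2(2n-1)$, so exterior multiplication by it is injective in degrees at most $2n-2$. Since $k+l\le 2n-1$, it follows that
\[
\mathcal E_l=\Xi^k\big(\Lambda^kX\cdot\Lambda^lX^*-\Lambda^{k-1}X\cdot\Lambda^{l-1}X^*\big).
\]
The tangent vector $\xi\mapsto i\xi$ is fixed by $H$. The quotient of $X$ by it is
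\[
Y:=T\oplus\overline T,\qquad T:=Q\otimes\ell^{-1},
\]
the complexified tangent space of $\PP(E)$. Thus $X=Y+1$ and $\Lambda^lX^*=\Lambda^lY^*+\Lambda^{l-1}Y^*$. The alternating sum therefore telescopes:
\[
\sum_{l=0}^m(-1)^{m-l}\mathcal E_l=\Xi^k\big(\Lambda^kX\cdot\Lambda^mY^*-\Lambda^{k-1}X\cdot\Lambda^{m-1}Y^*\big).
\]
Write $e_j=\Lambda^jY$, with $e_j=0$ for $j<0$, and $D=\det Y^*$. Since $\dim Y=2n-2$, we have $\Lambda^mY^*=e_{k-1}D$ and $\Lambda^{m-1}Y^*=e_kD$. The right hand side becomes
\[
\Xi^kD\big((e_k+e_{k-1})e_{k-1}-(e_{k-1}+e_{k-2})e_k\big)=\Xi^kD\,(e_{k-1}^2-e_ke_{k-2}).
\]
By the dual Jacobi--Trudi identity, the last factor is $\Sch_RY$, where $R$ is the rectangular Young diagram with two columns of length $k-1$. The branching rule for a rectangle gives
\[
\Sch_R(T\oplus\overline T)=\bigoplus_{\pi\subset R}\Sch_\pi T\otimes\overline{\Sch_{\pi^c}T},
\]
where $\pi^c$ is the complement of $\pi$ in $R$, rotated by $180$ degrees. See \cite[Chapter~I]{Mac} for both facts.

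The center of $G$ acts trivially on $T$. So the sum in \eqref{eq:alt} is the class of the $K$-finite sections of
\begin{equation}\label{eq:sum}
\bigoplus_{\pi\subset R}\Sch_\pi T\otimes\det T^*\otimes\overline{\Sch_{\pi^c}T\otimes\det T^*}\otimes\ell^p\bar\ell^q .
\end{equation}

\emph{Step 3: The parameters.}
Write the column lengths of $\pi$ as $s-1\ge r$, so that $0\le r<s\le k$. Then $\pi^c$ has column lengths $k-r-1\ge k-s$. As $T$ has rank $n-1$, the summand is nonzero if and only if $s\le n$ and $k-r\le n$. This is equivalent to $r,s\in J$.

The holomorphic part of the summand is
\[
\Sch_\nu Q\otimes\ell^{\,p-|\pi|+n-1},\qquad \nu_i=\pi_i-1,\qquad |\pi|=r+s-1.
\]
The numbers $i-\nu_i$ equal $i-1$ for $i\le r$, $i$ for $r<i<s$, and $i+1$ for $s\le i\le n-1$. They form the set $\{0,\dots,n\}\setminus\{r,s\}$. The exponent of $\ell$ is $n-x$ with $x=r+s-p$.

The same computation applies to $\pi^c$, with $(r,s,p)$ replaced by $(k-s,k-r,q)$. It yields the set $B$ in \eqref{eq:Irs} and $y=2k-r-s-q=k-x$. Hence the summand of \eqref{eq:sum} indexed by $\pi$ contributes $[I_{r,s}]$, and \eqref{eq:class} follows from \eqref{eq:alt}.
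\end{proof}

\section{Invariant subspaces}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{main:A} and \ref{main:B}}
We sort the terms of \eqref{eq:class} by infinitesimal character. In the notation of \eqref{eq:Irs}, the conditions $p\in\{r,s\}$, $x\in\{r,s\}$, and $y\in\{k-r,k-s\}$ are equivalent.

\begin{lemma}\label{lem:generic}
The modules $I_{r,s}$ with $p\notin\{r,s\}$ are irreducible. Their infinitesimal characters are pairwise distinct, and they differ from \eqref{eq:Lambda} if $p\in J$.
\end{lemma}
\begin{proof}
If $p\notin\Z$, irreducibility is Proposition~\ref{prop:irred}(1). Let $p\in\Z$. Since $x\notin\{r,s\}$, there are three possibilities: $x\in A$; or $x<0$, and $x$ has position $n-1$; or $x>n$, and $x$ has position $0$. The same alternatives hold for $y$. Because $x+y=k$ lies between $1$ and $2n-1$, the two numbers cannot both be negative, and they cannot both exceed $n$. So one of the cases (2)--(4) of Proposition~\ref{prop:irred} applies.

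The elements of $\{0,\dots,n\}$ that are missing from $A\cup\{x\}$ are exactly $r$ and $s$. Thus the infinitesimal character determines the pair $(r,s)$. Only one element is missing in \eqref{eq:Lambda}, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:exc}
Let $p\in J$. The modules $I_{r,s}$ with $p\in\{r,s\}$ have the infinitesimal character \eqref{eq:Lambda}. They are precisely the modules $I^{i,j}$ with $0\le i,j\le n-1$ and $i+j=m$, each occurring once.
\end{lemma}
\begin{proof}
If $p\in\{r,s\}$, then $\{r,s\}=\{p,x\}$ and $\{k-r,k-s\}=\{q,y\}$. This gives the infinitesimal character.

If $x<p$, then $y>q$, and the positions are $i=n-x-1$ and $j=n-y$. If $x>p$, they are $i=n-x$ and $j=n-y-1$. In both cases $i+j=2n-1-k=m$. Different $x\in J\setminus\{p\}$ have different positions, so we obtain $\kappa$ different pairs $(i,j)$. The total number of pairs with $0\le i,j\le n-1$ and $i+j=m$ is $\min(m+1,2n-1-m)=\kappa$, so all of them occur.
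\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Decompose $\mathcal V^{p,q}$ according to generalized infinitesimal characters. By Theorem~\ref{thm:class} and the two lemmas, there is one summand $\mathcal V_{r,s}$ for every pair $r<s$ in $J\setminus\{p\}$. Its class is that of the irreducible module $I_{r,s}$, so it is isomorphic to $I_{r,s}$. The only other summand is $\mathcal V_\exc$, which belongs to \eqref{eq:Lambda} and is absent if $p\notin J$. It satisfies
\begin{equation}\label{eq:exc}
[\mathcal V_\exc]=\sum_{i+j=m}[I^{i,j}]+(-1)^k[\Lambda^{p,q}].
\end{equation}

Let $\Val^{p,q}_{r,s}$ and $\Val^{p,q}_\exc$ be the closures of these summands. Their sum is dense. It is direct, as one sees by applying the $K$-isotypic projections to a linear relation. Every submodule of $\mathcal V^{p,q}$ is the sum of its intersections with the summands. The remaining assertions now follow from the correspondence between submodules and closed invariant subspaces.
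\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Insert \eqref{eq:series}, with $F=\Lambda^{p,q}$, into \eqref{eq:exc}. The multiplicity of $M_{\alpha,\beta}$ is the number of pairs $i\in\{\alpha-1,\alpha\}$, $j\in\{\beta-1,\beta\}$ with $i+j=m$. It is $1$, $2$, $1$ for $\alpha+\beta=m$, $m+1$, $m+2$, respectively, and zero otherwise.

If $k$ is odd, then $m$ is even. The term $I^{m/2,m/2}$ contains one copy of $F$, which cancels against the last term of \eqref{eq:exc}. If $k$ is even, no term has $i=j$, and $F$ has multiplicity one. This proves (1)--(3).

The number of pairs $1\le\alpha,\beta\le n-1$ with $\alpha+\beta=t$ is $\max(0,n-1-|t-n|)$. For $t=2n-k$ it equals $\kappa-1$. For the two neighboring values of $t$ it equals $\kappa$ and $\max(0,\kappa-2)$ if $\kappa<n$, and it equals $n-2$ in both cases if $\kappa=n$. Adding the $\binom\kappa2$ irreducible summands from Theorem~\ref{main:A} gives the stated length.
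\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary~\ref{main:C}]
Unitarily invariant valuations of degree $k$ have bidegree $p=q=k/2$. By Frobenius reciprocity and Schur's lemma, $I(A,x;B,y)$ has a nonzero $K$-fixed vector if and only if $A=B$ and $x=y$. In this case the vector is unique up to a factor.

For $I_{r,s}$ the condition reads $r+s=k$, that is, $r=\frac k2-t$ and $s=\frac k2+t$ with $t>0$. Such a pair does not contain $p$. Since $J$ is symmetric about $k/2$ and has $\kappa+1$ elements, $t$ takes exactly the positive values listed in the corollary. Each of them gives one invariant line, which lies in the irreducible space $\Val^{p,q}_{r,s}$.

If $k$ is odd, there is no exceptional summand. If $k$ is even, the terms $I^{i,j}$ in \eqref{eq:exc} have no invariants by the previous paragraph. The invariants of $\Lambda^{p,p}$ are spanned by the $p$th power of the K\"ahler form. So $\mathcal V_\exc$ contains exactly one invariant line, to which we assign $t=0$.

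In all cases, the first half of the infinitesimal character arises from $\{0,\dots,n\}\cup\{\frac k2\}$ by deleting $\frac k2-t$ and $\frac k2+t$, counted with multiplicity. For an infinitesimal character with first half $\{c_i\}$, the eigenvalue of $\mathcal C$ is $\sum_i(c_i-\frac{n+1}2)^2$ minus a constant depending on $n$. Here this equals $c-2t^2$, and these values are pairwise distinct.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:D}]
The projections onto the spaces $\Val^{p,q}$ commute with $G=\C^\times\cdot\SL(n,\C)$. If the first assertion failed, some $\Val^{p,q}$ with $1\le k\le2n-1$ would therefore contain a finite dimensional irreducible $G$-invariant subspace $W$. By Theorems~\ref{main:A} and \ref{main:B}, $k$ is even, $p$ is an integer, and $W\cong\Lambda^{p,q}$. Then $p-q$ is even, so $W$ consists of even valuations.

Let $Z\subset V$ be a real subspace of dimension $k$ that is not complex. The quotient $Z/(Z\cap iZ)$ is a nonzero real form of $(Z+iZ)/(Z\cap iZ)$. Hence there are a complex hyperplane $V'$ and a vector $e\notin V'$ with $Z=\R e\oplus(Z\cap V')$. For $t\in\R^\times$, let $g_t\in G$ be the identity on $V'$ and multiplication by $t$ on $\C e$. This map preserves $Z$.

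The restriction of an element of $\Val_k(V)$ to $Z$ is a multiple of Lebesgue measure, and $g_t$ acts on such measures by $|t|^{-1}$. On $\Lambda^{p,q}$, however, $g_t$ acts only through the characters $1$, $t^{-1}$, and $t^{-2}$ of $\R^\times$. Since restriction to $Z$ commutes with $g_t$, all elements of $W$ vanish on $Z$.

As $0<k<2n$, such subspaces are dense in the real Grassmannian. By continuity, the elements of $W$ vanish on all $k$-dimensional subspaces. An even element of $\Val_k(V)$ with this property is zero by Klain's theorem \cite{Kl}. This is a contradiction.

Finally, the components of an equivariant valuation with values in a finite dimensional representation span a finite dimensional invariant subspace of $\Val(V)$. This gives the second assertion.
\end{proof}

\end{document}
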